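# Ball packings with chromatic number $e^{c\sqrt d}$: a proof of Chen's conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that $\mathbb R^d$ contains a finite packing of congruent balls whose tangency graph has chromatic number at least $e^{c\sqrt d}$, where $c>0$ is an absolute constant. This proves a conjecture of Hao Chen. The best lower bounds in the literature were linear in $d$. We specify the packing through the Gram matrix of its centers. We build this matrix from two algebraic-geometry codes.

## 1. Introduction

A *ball packing* is a family of closed balls with disjoint interiors. Its *tangency graph* joins two balls when they touch. Let $\chi(d)$ be the largest chromatic number of the tangency graph of a finite ball packing in $\mathbb R^d$. By the circle packing theorem, $\chi(2)=4$ is equivalent to the four colour theorem. Bagchi and Datta [2] posed the determination of $\chi(d)$ as its higher-dimensional analogue.

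**Previous results.**

- Maehara [16] proved $6\le\chi(3)\le13$.
- Bagchi and Datta [2] observed that $d+2\le\chi(d)\le\kappa(d)+1$, where $\kappa(d)=e^{O(d)}$ is the kissing number. The lower bound comes from a Descartes configuration of $d+2$ mutually tangent balls.
- Chen [4] proved $\chi(q^3-q^2+q)\ge q^3+1$ for prime powers $q$.
- Ismailescu, Lee and Lee [12] proved in November 2026 that $\chi(d)\ge2d$ when $d=q^2-q+1$ and $q$ is an odd prime power.

One can also obtain order $d^{3/2}$ from de Caen's equiangular lines [3], though we have not seen this recorded. These give $\Theta(d^2)$ unit vectors with inner products $\pm\alpha$, where $\alpha=\Theta(d^{-1/2})$, and at most $1+1/\alpha$ of them can be pairwise obtuse.

Motivated by the Kahn–Kalai counterexample to Borsuk's conjecture [13], Chen [4] conjectured that $\chi(d)\ge C^{\sqrt d}$ for some constant $C>1$. The known bounds for unit-distance graphs [9] and diameter graphs [13] do not apply, because in a packing the edges must realize the *smallest* distance. We prove the conjecture in a stronger form.

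**Theorem.** *There is an absolute constant $c>0$ such that for every $d\ge1$ there is a finite packing of congruent balls in $\mathbb R^d$ in which every subfamily of pairwise non-touching balls contains at most a fraction $e^{-c\sqrt d}$ of the balls. In particular,*
$$\chi(d)\ge e^{c\sqrt d}.$$
*Such packings also exist in the sphere $\mathbb S^d$ and in hyperbolic space $\mathbb H^d$.*

The constant we obtain is very small. Whether $\chi(d)$ grows exponentially remains open.

**Method.** Lagarias, Mallows and Wilks [15] derive the Descartes theorem from one observation. In curvature-center coordinates, tangency is a condition on a Lorentzian Gram matrix, and vectors satisfying the condition always come from an actual configuration. A Descartes configuration has Gram matrix $2I-J$, where $J$ is the all-ones matrix. Our packing is also specified by a Gram matrix, that of its Euclidean centers. It is a very large matrix of small rank, cut out of a translation-invariant matrix on a finite abelian group. Passing from this matrix to a packing is the only geometric step (Section 2).

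The matrix has two ingredients.

- An inner kernel of rank $O(n)$ has a sharp minimum distance that is attained very often (Section 4).
- An outer code of length $n$ verifies the size of its own support (Section 5).

Combining them gives rank $O(n^2)$ and an arrangement of balls indexed by a group $X\times M$, in which two balls can overlap only if they have the same $M$-coordinate (Section 6). We then keep one random ball for each element of $M$ (Section 7).

## 2. From Gram matrices to packings

In [15, §4], a cap in $\mathbb S^d\subset\mathbb R^{d+1}$ with center $y$ and angular radius $\alpha$ has coordinates $(\cot\alpha,\ y/\sin\alpha)\in\mathbb R^{d+2}$. Give $\mathbb R^{d+2}$ the form $\operatorname{diag}(-1,1,\dots,1)$. Then the coordinate vectors of caps are exactly the vectors of square $1$.

Two caps of radius $\alpha<\pi/2$ with centers at angular distance $\vartheta$ have product $(\cos\vartheta-\cos^2\alpha)/\sin^2\alpha$. So their interiors are disjoint exactly when the product is at most $-1$, and they touch exactly when it equals $-1$.

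**Lemma 1.** *Let $K$ be a real positive semidefinite matrix of rank at most $d$, indexed by a finite set $V$, with all diagonal entries equal to $k$. Suppose that $0<\Delta<2k$ and that $k-K(v,v')\ge\Delta$ for all $v\ne v'$. Then each of $\mathbb S^d$, $\mathbb R^d$, $\mathbb H^d$ contains a packing of congruent balls indexed by $V$ in which $v$ and $v'$ touch exactly when $k-K(v,v')=\Delta$.*

*Proof.* Choose $y_v\in\mathbb R^d$ with $y_v\cdot y_{v'}=2K(v,v')/\Delta$, and put $\tau=\sqrt{2k/\Delta-1}>0$. The vectors $(\tau,0,y_v)$ have Lorentzian Gram matrix $(2/\Delta)K-\tau^2J$, with entries
$$1-2\bigl(k-K(v,v')\bigr)/\Delta .$$
They are therefore the coordinates of the required packing in $\mathbb S^d$.

Its stereographic image [15, §5] consists of the balls of radius $1/\tau$ centered at the points $y_v/\tau$. One can check this packing directly, since $|y_v-y_{v'}|^2=4(k-K(v,v'))/\Delta$.

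The centers are equidistant from the origin. Scaling the Euclidean packing into the open unit ball thus gives congruent balls in the Poincaré model of $\mathbb H^d$. ∎

A *kernel of rank at most $R$* on a finite abelian group is a real function $K$ that is a nonnegative linear combination of at most $R$ complex characters. Such a function is even and satisfies $|K|\le K(0)$. The matrix $K(v-v')$ is positive semidefinite of rank at most $R$. Sums of kernels are kernels, and the rank bounds add. Composing with a group homomorphism does not increase the rank bound.

## 3. Two standard tools

### The polynomial method

The next lemma is the rank argument of Croot, Lev and Pach [6] and Ellenberg and Gijswijt [8], in the form used by Green [11].

**Lemma 2.** *Let $p\in\{2,3\}$ and $0<\beta\le1$. Let $\sigma:\mathbb F_p^D\to\mathbb F_p$ satisfy $\sigma(0)\neq0$ and*
$$\sum_x\sigma(x)f(x)=0\quad\text{for every polynomial $f$ of degree at most }\beta D.$$
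*If $A\subset\mathbb F_p^D$ and $\sigma(a-a')=0$ for all distinct $a,a'\in A$, then $|A|\le2e^{-\beta^2D/8}p^D$.*

*Proof.* We have
$$\sigma(z)=\sum_x\sigma(x)\prod_{i=1}^D\bigl(1-(z_i-x_i)^{p-1}\bigr).$$
In the product, the coefficient of a monomial of degree $j$ in $z$ is a polynomial in $x$ of degree at most $(p-1)D-j$. Hence $\sigma$ is a polynomial of total degree at most $(p-1-\beta)D$, with all exponents at most $p-1$.

Every monomial of $\sigma(a-a')$ therefore has degree at most $(p-1-\beta)D/2$ in $a$ or in $a'$. So the matrix $(\sigma(a-a'))$ has rank at most twice the number of vectors in $\{0,\dots,p-1\}^D$ with coordinate sum at most $(p-1-\beta)D/2$. By Hoeffding's inequality, this number is at most $e^{-\beta^2D/8}p^D$. On $A\times A$ the matrix is diagonal and nonsingular, and the bound follows. ∎

### Curves

Curves are smooth, projective and geometrically irreducible. We use the following facts. For (C2)–(C4), see [17].

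- **(C1)** (Garcia–Stichtenoth [10].) For every prime power $\ell$ and every $g=\ell^i$ with $i\geq1$, there is a curve over $\mathbb F_{\ell^2}$ of genus at most $g$ with at least $(\ell-1)g$ rational points.

On such a curve, write $L(G)$ for the Riemann–Roch space of a divisor $G$.

- **(C2)** There are at most $(1+\ell)^{2g}$ divisor classes of each degree. Every class contains a divisor whose support avoids a given finite set of points.
- **(C3)** A nonzero $f\in L(G)$ vanishes at no more than $\deg G$ rational points outside the support of $G$. If $\deg G\ge0$, then $\dim L(G)\le\deg G+1$. If $O$ is rational and $j\ge 0$, then $L(G-jO)$ has codimension at most $j$ in $L(G)$.
- **(C4)** If $\deg G\ge j+2g$, then evaluation of $L(G)$ at any $j$ distinct rational points outside the support of $G$ maps onto $\mathbb F_{\ell^2}^{\,j}$.

## 4. The inner kernel

We count functions with many zeros as Ashikhmin, Barg and Vlăduţ do [1]. We then pass to a popular coset of a subcode, as in the locally dense codes of Dumer, Micciancio and Sudan [7].

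**Proposition 3.** *There are absolute constants $C_1$ and $0<\gamma\le1/2$ with the following property. For every $m\ge1$ there are a finite $\mathbb F_2$-vector space $U$, a set $\Sigma\subset U$ containing $0$, and a kernel $K$ of rank at most $C_1m$ on $\mathbb F_3\times U$ such that, with $\omega=K(0,0)-K$:*

1. *If $\theta\ne0$, then $\omega(\theta,u)\ge1$ for all $u\in U$, with equality for $u\in\Sigma$.*
2. *If $u\neq0$, then $\omega(0,u)\ge1+\gamma$.*
3. *If no two distinct elements of $A\subset U$ differ by an element of $\Sigma$, then $|A|\le e^{-m}|U|$.*

*Proof.* Put $\ell=2^{50}$ and $q=\ell^2$. Let $g$ be a power of $\ell$, to be chosen below, and take a curve as in (C1). Put $t=40g$ and $N=\ell g/2$, and fix distinct rational points $P_1,\dots,P_N,O$.

*The space $U$.* Regard the $t$-subsets of $\{P_1,\dots,P_N\}$ as divisors. By (C2), at least $\binom Nt/(2\ell)^{2g}$ of them are linearly equivalent to a single divisor $G$ of degree $t$, whose support we may take to avoid the $P_j$.

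For $f\in L(G)$, let $z(f)$ be the number of $j$ with $f(P_j)=0$. Each of our subsets equals $G+\operatorname{div}f$ for some nonzero $f\in L(G)$, and then $z(f)=t$. Different subsets give different functions.

Let $U=L(G-16gO)$, viewed as a vector space over $\mathbb F_2$. By (C3),
$$z(f)\le t\quad(0\neq f\in L(G)),\qquad\quad z(u)\le 3t/5\quad(0\ne u\in U).\tag{1}$$
The index of $U$ in $L(G)$ is at most $\ell^{32g}$. So some coset of $U$ contains a set $Y$ of functions with $z=t$ such that
$$|Y|\ge\frac{(\ell/80)^{40g}}{(2\ell)^{2g}\,\ell^{32g}}=\Bigl(\frac{\ell^6}{4\cdot80^{40}}\Bigr)^g\ge2^{t}.$$
The last step uses $80^{40}<2^{253}$. Consequently $D=\dim_{\mathbb F_2}U$ satisfies
$$t\le D\le100(24g+1)\le100t.$$

*The set $\Sigma$.* Fix $\beta\in(0,1/2)$ whose binary entropy is less than $1/100$. Our coset is an affine space of dimension $D$ over $\mathbb F_2$. The polynomial functions of degree at most $\beta D$ on it form a space of dimension less than $2^{D/100}\le|Y|$. The evaluations at the points of $Y$ are therefore linearly dependent over $\mathbb F_2$. That is, there is a nonempty $Y'\subset Y$ over which every such polynomial sums to zero.

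Choose $a\in Y'$ and put $\Sigma=Y'-a$. Lemma 2, applied to the indicator function of $\Sigma$, bounds the density of the sets in statement 3 by $2e^{-\beta^2t/8}$. Let $g$ be the least power of $\ell$ for which this is at most $e^{-m}$. Then statement 3 holds, and $N=O(m)$.

*The kernel.* Define
$$K'(\theta,u)=\frac{z(u)+z(u+a)}2+\cos\frac{2\pi\theta}3\,\bigl(z(u)-z(u+a)\bigr).$$
We have $z(f)=q^{-1}\sum_{j,\lambda}\lambda(f(P_j))$, where $\lambda$ runs over the additive characters of $\mathbb F_q$. These take the values $\pm1$. The contribution of a pair $(j,\lambda)$ to $K'$ is

- $q^{-1}\lambda(u(P_j))$ if $\lambda(a(P_j))=1$;
- $2q^{-1}\cos(2\pi\theta/3)\,\lambda(u(P_j))$ if $\lambda(a(P_j))=-1$.

Thus $K'$ is a kernel of rank at most $2qN=O(m)$, and $K'(0,0)=(3N-t)/2$.

By (1) we have $a\notin U$, so $u+a\ne0$ for all $u\in U$. Hence for $\theta\ne0$,
$$K'(\theta,u)=z(u+a)\le t,$$
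with equality if $u\in\Sigma$. For $u\neq0$,
$$K'(0,u)=\tfrac32z(u)-\tfrac12z(u+a)\le\tfrac9{10}t.$$
Statements 1 and 2 now hold for $K=K'/\bigl(\tfrac32(N-t)\bigr)$ and $\gamma=t/(15(N-t))$. Since $t/N=80/\ell$, this $\gamma$ is an absolute constant less than $1/2$. ∎

## 5. The outer code

Given a set of symbols $H\subset\mathbb F_2^r\setminus\{0\}$ and a word $w\in(\mathbb F_2^r)^n$, put
$$|w|=\#\{j:w_j\ne0\},\qquad \operatorname{bad}(w)=\#\{j:w_j\notin H\cup\{0\}\}.$$
Let $X=(\mathbb F_3^H)^n$, and let $e_h$, for $h\in H$, be the standard basis of $\mathbb F_3^H$. If $\operatorname{bad}(w)=0$, define $x(w)\in X$ by
$$x(w)_j=e_{w_j}\ \text{ if }w_j\in H,\qquad x(w)_j=0\ \text{ if }w_j=0.$$

**Proposition 4.** *For every $\varepsilon\in(0,1]$ there are $r$, $H$, a constant $c_2>0$, and an infinite increasing sequence of lengths $n$ with bounded consecutive ratios, with the following property. For each such $n$ there are an integer $1\le\delta\le n$ and an $\mathbb F_2$-linear code $\mathcal C\subset(\mathbb F_2^r)^n$ such that:*

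1. *Every nonzero $w\in\mathcal C$ satisfies $|w|+\varepsilon\operatorname{bad}(w)\ge\delta$.*
2. *Let $T=\{w\in\mathcal C:|w|=\delta,\ \operatorname{bad}(w)=0\}$. If no two elements of $A\subset X$ differ by an $x(w)$ with $w\in T$, then $|A|\le2e^{-c_2n}|X|$.*

Each word of $T$ carries a computation of the size of its support. The computation is stored by multiplicative secret sharing on a curve, in the manner of [5], so that small sets of nonzero symbols reveal nothing about it. The final count uses a congruence of Frankl–Wilson type [9].

*Proof.* The curve and the parameters here are unrelated to those of Section 4.

*Parameters.* Fix an integer $B\ge20/\varepsilon$ and a power of two $\ell$ with $\ell-1\ge3(B+2)$. Put $q=\ell^2$. For $g=\ell^i$, take a curve as in (C1), and choose a power of three $3^a\in(g,3g]$. Set
$$t=3^a-1,\qquad \delta=B\cdot3^a,\qquad n=\delta+t.$$
Then $g\le t<3g$ and $Bt\le n\le(2B+1)t$. As $i$ varies, these lengths have bounded consecutive ratios.

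Since $n+t+1<3(B+2)g$, we can fix distinct rational points $P_1,\dots,P_n,R_1,\dots,R_t,O$. Put $L=L(5tO)$ and $L'=L(10tO)$. Then $L\subset L'$, and products of two elements of $L$ lie in $L'$. By (C4) and (C3):

- **(I)** An element of $L$ can take arbitrary prescribed values at any $3t$ of the points $P_j,R_i$.
- **(II)** A nonzero element of $L'$ vanishes at no more than $10t\le\varepsilon n/2$ of the points $P_j$.

*A circuit.* There is a circuit with input $b\in\mathbb F_2^n$, built from $O(n)$ two-input addition and multiplication gates and no constants, whose output is $0$ exactly when $b=0$ or $b$ has Hamming weight $\delta$.

To see this, compute the weight in binary by a balanced tree of adders. This uses $O(\sum_j jn/2^j)=O(n)$ gates. Output $0$ if the weight equals $\delta$, and $1$ otherwise. Finally, replace the constant $1$ throughout by the OR of the input bits, computed using $y\vee y'=y+y'+yy'$. This changes nothing for $b\ne0$, while for $b=0$ all wires carry $0$.

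The circuit has at most $kt$ multiplication gates, where the integer $k$ depends only on $\varepsilon$. Label them by distinct pairs $(\nu,i)\in[k]\times[t]$.

*The code.* Consider tuples
$$\bigl(b,(\varphi_\nu,\psi_\nu,\pi_\nu)_{\nu\le k}\bigr)\in\mathbb F_2^n\times(L\times L\times L')^k.$$
Call a tuple *admissible* if the wires of the circuit can be given values in $\mathbb F_q$ so that:

- the inputs are $b$ and the output is $0$;
- every addition gate is correct;
- multiplication gate $(\nu,i)$ has inputs $\varphi_\nu(R_i)$ and $\psi_\nu(R_i)$, and output $\pi_\nu(R_i)$.

We do not require the multiplication gates to be correct. All these conditions are homogeneous and linear, so the admissible tuples form an $\mathbb F_2$-vector space. Let $\mathcal C$ be its image under the linear map
$$w_j=\bigl(b_j,(\varphi_\nu(P_j),\psi_\nu(P_j),\pi_\nu(P_j))_{\nu\le k}\bigr)\in\mathbb F_2\times\mathbb F_q^{3k}\cong\mathbb F_2^r.$$
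Let
$$H=\bigl\{\bigl(1,(y_\nu,y'_\nu,y_\nu y'_\nu)_{\nu\le k}\bigr):y,y'\in\mathbb F_q^k\bigr\}.$$
Both $r$ and $H$ depend only on $\varepsilon$.

*Proof of statement 1.* Let $w\ne0$ come from an admissible tuple. If $\operatorname{bad}(w)\ge(1-\varepsilon/2)n$, then
$$|w|+\varepsilon\operatorname{bad}(w)\ge(1+\varepsilon)(1-\varepsilon/2)n\ge n\ge\delta.\tag{2}$$
If $\pi_\nu\ne\varphi_\nu\psi_\nu$ for some $\nu$, then every position at which $\pi_\nu-\varphi_\nu\psi_\nu$ is nonzero is bad. So (2) applies by (II).

Otherwise all multiplication gates are correct, so either $b$ has weight $\delta$ or $b=0$. In the first case $|w|\ge\delta$. In the second case every nonzero symbol of $w$ is bad, because its first coordinate is $0$. One of the functions in the tuple is nonzero, so (2) again applies by (II).

*Proof of statement 2.* For $S\subset[n]$ with $|S|=\delta$, evaluate the circuit on the indicator vector $b$ of $S$. Let $\Omega_S$ be the set of $(\varphi_\nu,\psi_\nu)_{\nu\le k}\in L^{2k}$ such that:

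- all the functions vanish at the $t$ points $P_j$ with $j\notin S$;
- $\varphi_\nu(R_i)$ and $\psi_\nu(R_i)$ are the inputs of gate $(\nu,i)$, or zero if there is no such gate.

With $\pi_\nu=\varphi_\nu\psi_\nu$, each $\xi\in\Omega_S$ gives a word $w(S,\xi)\in T$ with support $S$.

By (I), $\Omega_S$ is a nonempty affine space over $\mathbb F_q$. Its size is a power of two, so it is invertible in $\mathbb F_3$. Identify $H$ with $\mathbb F_q^{2k}$. For $I\subset S$ with $|I|\le t$, the map
$$\Omega_S\to H^I,\qquad \xi\mapsto(w(S,\xi)_j)_{j\in I}\tag{3}$$
is affine, and it is onto by (I). All its fibres therefore have the same size.

Define $\sigma:X\to\mathbb F_3$ by
$$\sigma=-\mathbf 1_{\{0\}}+\sum_{|S|=\delta}\ |\Omega_S|^{-1}\sum_{\xi\in\Omega_S}\mathbf 1_{\{x(w(S,\xi))\}}.$$
Then $\sigma(0)=-1$, and $\sigma$ is supported on $\{0\}\cup x(T)$. Since $t=3^a-1$ and $n\equiv-1\pmod{3^a}$, Lucas's theorem gives
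$$\binom nt\equiv1,\qquad\binom{n-i}t\equiv0\quad(1\le i\le t)\pmod 3.\tag{4}$$

We claim that $\sum_x\sigma(x)f(x)=0$ for every monomial $f$ of degree at most $t$. For $f=1$, the sum is $-1+\binom nt=0$.

Otherwise $f$ involves variables from a set $I$ of positions with $1\le|I|\le t$. Then $f(0)=0$, and $f(x(w(S,\xi)))=0$ unless $I\subset S$. By (3), all sets $S\supset I$ make the same contribution to the sum. There are $\binom{n-|I|}t$ such sets, so the sum vanishes by (4).

Finally, $\dim X=n|H|\le(2B+1)|H|t$. Lemma 2 with $\beta=1/((2B+1)|H|)$ gives statement 2. ∎

## 6. The Gram matrix

Take $\gamma$ from Proposition 3, and put
$$\eta=\gamma/2,\qquad \varepsilon=\eta/(1+\eta).$$
Apply Proposition 4 with this $\varepsilon$, so that $r$, $H$ and $c_2$ are absolute. Fix one of its lengths $n$, with the corresponding $\delta,\mathcal C,T,X$. Then apply Proposition 3 with
$$m=\lceil6\ln|X|\rceil=O(n)$$
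to obtain $U,\Sigma,K,\omega$. Let
$$M=\mathcal C\otimes_{\mathbb F_2}U\subset(\mathbb F_2^r\otimes U)^n.$$

For $(x,u)\in X\times M$, a position $j$ and a linear functional $\mu$ on $\mathbb F_2^r$, put
$$\theta_\mu(x_j)=\sum_{h\in H:\ \mu(h)=1}x_j(h)\in\mathbb F_3,\qquad u_j(\mu)=(\mu\otimes\mathrm{id})u_j\in U.$$
Define
$$\mathcal K(x,u)=\sum_{j=1}^n\Bigl[\,2^{1-r}\sum_\mu K\bigl(\theta_\mu(x_j),u_j(\mu)\bigr)+\eta\,\#\{h\in H:x_j(h)=0\}\Bigr].$$
The maps $(x,u)\mapsto(\theta_\mu(x_j),u_j(\mu))$ are homomorphisms. The indicator function of $0\in\mathbb F_3$ is the average of three characters. Hence $\mathcal K$ is a kernel on $X\times M$ of rank at most
$$n(2^rC_1m+3|H|)\le C_3n^2,\tag{5}$$
where $C_3$ is absolute.

Write $|x_j|$ for the number of nonzero coordinates of $x_j$. Then $W=\mathcal K(0,0)-\mathcal K$ equals $\sum_jW_j$, where
$$W_j=2^{1-r}\sum_\mu\omega\bigl(\theta_\mu(x_j),u_j(\mu)\bigr)+\eta|x_j|.\tag{6}$$
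All summands are nonnegative, and the first term is twice an average over $\mu$. Put $\Delta=(1+\eta)\delta$.

**Lemma 5.** *If $u\neq0$, then $W(x,u)\ge\Delta$ for every $x\in X$. If $w\in T$ and $s\in\Sigma$, then $W(x(w),w\otimes s)=\Delta$.*

*Proof.* We first prove the following claim about a single position.

> If $u_j\neq0$, then $W_j\ge1+\eta$. If moreover $u_j$ is not of the form $h\otimes s$ with $h\in H$ and $s\in U$, then $W_j\ge1+2\eta$.

The set $Z=\{\mu:u_j(\mu)=0\}$ is a proper subspace. For $\mu\notin Z$, the value of $\omega$ in (6) is at least $1$. So the first term of (6) is at least $1$. There are three cases.

- If $x_j=0$, then $\omega\ge1+\gamma$ for $\mu\notin Z$, so $W_j\ge1+2\eta$.
- If $|x_j|\ge2$, then $W_j\ge1+2\eta$ directly from (6).
- If $x_j=\pm e_h$, then $W_j\ge1+\eta$. Here $\theta_\mu(x_j)\ne0$ exactly when $\mu(h)=1$, so $\omega\geq1$ for every $\mu\notin Z\cap h^\perp$. If $Z\ne h^\perp$, this intersection has codimension at least two, and $W_j\ge3/2\ge1+2\eta$. If $Z=h^\perp$, then $u_j=h\otimes s$ for some $s\in U$.

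This proves the claim.

Now let $u\ne0$. Choose a linear functional $\zeta$ on $U$ such that $w=(\mathrm{id}\otimes\zeta)u$ is nonzero. Then $w\in\mathcal C$. If $w_j\neq0$, then $u_j\ne0$. If $w_j\notin H\cup\{0\}$, then $u_j$ is not of the form $h\otimes s$ with $h\in H$, since that would give $w_j\in\{0,h\}$. By the claim and Proposition 4(1),
$$W(x,u)\ge(1+\eta)|w|+\eta\operatorname{bad}(w)=(1+\eta)\bigl(|w|+\varepsilon\operatorname{bad}(w)\bigr)\ge\Delta.$$

Finally, let $(x,u)=(x(w),w\otimes s)$ with $w\in T$ and $s\in\Sigma$. If $w_j=0$, then $W_j=0$. If $w_j=h\in H$, the argument of $\omega$ in (6) is $(1,s)$ when $\mu(h)=1$, and $(0,0)$ otherwise. So $W_j=1+\eta$ by Proposition 3(1). There are $\delta$ such positions, so $W=\Delta$. ∎

## 7. Selecting the packing

Let $\Gamma$ be the Cayley graph on $X\times M$ with connection set
$$\{\pm(x(w),w\otimes s):w\in T,\ s\in\Sigma\}.$$
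Put $\rho=2e^{-c_2n}$. Proposition 4(2), applied to a single point, shows that $\rho|X|\ge1$.

**Lemma 6.** *Every $A\subset X\times M$ with $|A|\ge2\rho|X||M|$ contains a vertex with at least $|X|^4$ neighbours in $A$.*

*Proof.* For $u\in M$, let $A_u=\{v\in X:(v,u)\in A\}$. Consider the pairs $(v,x)$ with $x\in x(T)$ and $v,v+x\in A_u$. Deleting $v$ from $A_u$ for every such pair leaves at most $\rho|X|$ points, by Proposition 4(2). So there are at least $|A_u|-\rho|X|$ such pairs.

Summing over $u$ gives at least $\rho|X||M|\ge|M|$ pairs in total. There are at most $|X|$ possible values of $x$. Hence for some $w\in T$ the set
$$A'=\{(v,u)\in A:(v+x(w),u)\in A\}$$
has at least $|M|/|X|$ elements.

Form an auxiliary graph on $X\times M$ by joining $(v,u)$ to $(v,u+w\otimes s)$ for $s\in\Sigma\setminus\{0\}$. The map $s\mapsto w\otimes s$ is linear and injective, so this graph is a disjoint union of copies of the Cayley graph of $U$ with connection set $\Sigma\setminus\{0\}$. By Proposition 3(3), its independent sets have size at most
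$$e^{-m}|X||M|\le|M|/|X|^5.$$
By the greedy bound for independent sets, some $(v,u)\in A'$ has at least $|X|^4-1$ auxiliary neighbours in $A'$.

Including $s=0$, there are thus at least $|X|^4$ elements $s\in\Sigma$ with $(v,u+w\otimes s)\in A'$. For each of them, $(v+x(w),u+w\otimes s)$ lies in $A$ and is adjacent to $(v,u)$ in $\Gamma$. ∎

**Lemma 7.** *There is a set $V\subset X\times M$, containing exactly one point of $X\times\{u\}$ for each $u\in M$, such that every independent set of $\Gamma$ contained in $V$ has size at most $6\rho|V|$.*

*Proof.* We use the algorithm of Kleitman and Winston [14]. Order the vertices of $\Gamma$. Given an independent set $I$, start with $A=X\times M$ and $F=\emptyset$. While $|A|\ge2\rho|X||M|$, take the first vertex of $A$ that has at least $|X|^4$ neighbours in $A$. It exists by Lemma 6.

- If it is not in $I$, delete it from $A$.
- If it is in $I$, add it to $F$, and delete it and its neighbours from $A$.

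At termination,
$$I\subset F\cup A,\qquad|A|<2\rho|X||M|,\qquad|F|\le|M|/|X|^3\le\rho|M|.$$
Running the algorithm on the final set $F$ in place of $I$ produces the same steps. So $F$ determines the final set $A$. The inequality $\sum_{i\le y}\binom Ni\le(eN/y)^y$ holds for real $0<y\le N$, and $|X|\ge3$. The number of possible final sets $A$ is therefore at most
$$\bigl(e|X|^4\bigr)^{|M|/|X|^3}\le e^{|M|/|X|}\le e^{\rho|M|}.$$

Choose $V$ by taking one point uniformly and independently from each $X\times\{u\}$. For a fixed final set $A$, the size $|A\cap V|$ is a sum of independent Bernoulli variables, with mean less than $2\rho|M|$. Markov's inequality applied to $e^{|A\cap V|}$ gives
$$\Pr\bigl(|A\cap V|\ge5\rho|M|\bigr)\le e^{(2(e-1)-5)\rho|M|}<e^{-\rho|M|}.$$
By the union bound, some $V$ meets every final set $A$ in fewer than $5\rho|M|$ points. For this $V$, every independent $I\subset V$ satisfies
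$$|I|\le|F|+|A\cap V|\le6\rho|M|=6\rho|V|.\qquad∎$$

**Proof of the Theorem.** Take $V$ from Lemma 7. Distinct points $v,v'\in V$ have different $M$-coordinates. So Lemma 5 gives
$$\mathcal K(0,0)-\mathcal K(v-v')\ge\Delta,$$
with equality whenever $v$ and $v'$ are adjacent in $\Gamma$.

Since $\omega$ takes the value $1$ and $|K|\le K(0,0)$, we have $K(0,0)\ge1/2$. Thus $\mathcal K(0,0)\ge n>\Delta/2$. By (5), Lemma 1 applies to the matrix $(\mathcal K(v-v'))_{v,v'\in V}$ in every dimension $d\ge C_3n^2$.

In each of the three geometries we obtain a packing of congruent balls indexed by $V$ whose tangency graph contains $\Gamma[V]$. Every subfamily of pairwise non-touching balls therefore has at most $12e^{-c_2n}|V|$ members.

The available lengths $n$ have bounded consecutive ratios. For large $d$ we can thus choose $n$ with $c_4\sqrt d\le n\le\sqrt{d/C_3}$, where $c_4>0$ is absolute. This proves the theorem for all sufficiently large $d$. In the finitely many remaining dimensions, take two tangent congruent balls and decrease $c$ if necessary.

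Each colour class of a proper colouring consists of pairwise non-touching balls, so $\chi(d)\ge e^{c\sqrt d}$. ∎
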